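\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,graphicx,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\K}{\mathsf{K}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tp}{^{\mathrm{T}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{On the Seven-Region Gaussian-Quadratic Rate-Distortion Function: A Short Proof by Scalar Maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen \emph{et al.} recently determined the rate-distortion function (RDF) of a Gaussian vector with two-type correlation (2-TC) under two-type distortion (2-TD) constraints. Their answer has seven regions, and their proof solves the Karush-Kuhn-Tucker conditions separately in each. This paper gives a proof without Lagrange multipliers. One determinant inequality reduces the problem to two scalars. The first maximizes a piecewise quadratic function, and the second is the zero of an increasing function, clipped at two explicit values. The result is a single formula for the optimal distortion matrix on the whole distortion plane. The seven rates, the optimal allocations and the exact region boundaries are read off from it.
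\end{abstract}

\section{Introduction}

\IEEEPARstart{W}{hen} the components of a data vector differ in importance, it is natural to compress them jointly and to give each its own fidelity requirement. For a Gaussian vector of length \(N\) with covariance \(\K\) and error covariance \(\D\), two kinds of requirement are standard.
\begin{itemize}
\item \textbf{Sum distortion criterion:} Only \(\tr\D\) is bounded. One diagonalizes \(\K\) and obtains the rate-distortion function (RDF) by reverse water-filling~\cite{cover}.
\item \textbf{Individual distortion criteria:} Each \(\D_{ii}\) is bounded. These constraints are not invariant under rotations, so diagonalizing \(\K\) no longer solves the problem.
\end{itemize}

Under individual criteria, Xiao and Luo~\cite{xiao} expressed the RDF as a determinant maximization and solved it for \(N=2\). Lapidoth and Tinguely~\cite{lapidoth} obtained the bivariate formula independently. Stylianou, Charalambous and Charalambous~\cite{stylianou} treated two Gaussian vectors in canonical variable form, with one trace constraint for each. They split the source into independent pairs and characterized the best allocation by a system of nonlinear equations.

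Following their conference paper~\cite{chenconf}, Chen, Gao, Shi, Wu, Caire, Poor and Zhang~\cite{chen} studied a source with one central component and \(N-1\) exchangeable peripheral components. Their main result~\cite[Theorem~8]{chen} gives the RDF in closed form on seven regions that cover the distortion plane. The proof in~\cite{chen}, which is the only one known to us, draws on a symmetrization theorem, a determinant formula for the 2-TC class, an analysis of principal minors, and strong duality. It then computes four Lagrange multipliers, determines their possible sign patterns, and solves and verifies the Karush-Kuhn-Tucker conditions for each pattern.

We prove the same theorem by solving the optimization problem once, before any region is introduced. No result of~\cite{chen} is used. The argument has three steps.
\begin{itemize}
\item Lemma~\ref{lem:reduce} reduces the matrix problem to two scalars by Fischer's inequality.
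\item Theorem~\ref{thm:one} finds both scalars from the signs of two derivatives.
\item Theorem~\ref{thm:seven}, the seven-region theorem, lists the branches of the resulting formula.
\end{itemize}

Several ingredients are known. Splitting exchangeable variables into their mean and its orthogonal complement is classical, and is common in symmetric Gaussian source coding; see, e.g.,~\cite{junchen}. Our treatment of the resulting \(2\times2\) block rederives the bivariate solution of~\cite{xiao,lapidoth}. Sharing one distortion budget among independent blocks is the idea of reverse water-filling, and is also the approach of~\cite{stylianou}. What we add is the factorization in Eq.~\eqref{eq:identity}, which makes the water-filling equation visibly monotone, and the single formula that follows from it.

\subsubsection*{Organization}
Section~\ref{sec:model} fixes the model, and Section~\ref{sec:prior} states the two earlier results that we use. Section~\ref{sec:main} presents the theorems, and Section~\ref{sec:concl} is a short summary. Full proofs are in the appendices.

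\subsubsection*{Notation}
We write \([u]^+=\max\{u,0\}\). The symbols \(\mathbf 1\), \(\I\), \(\oplus\) and \(\preceq\) stand for the all-ones vector, the identity matrix, the block-diagonal sum and the Loewner order. Rates are in bits.

\section{System Model}\label{sec:model}

\subsection{Setup}

Let \(N\ge3\) and \(m=N-1\). Consider \(N\times N\) matrices of the form
\begin{align}\label{eq:block}
\mathsf M(\delta_1,\alpha,\delta_2,\beta)=
\begin{pmatrix}\delta_1&\alpha\mathbf 1\tp\\ \alpha\mathbf 1&(\delta_2-\beta)\I_m+\beta\mathbf 1\mathbf 1\tp\end{pmatrix}.
\end{align}
Fix an orthonormal basis that begins with \((1,0,\dots,0)\) and \((0,1,\dots,1)/\sqrt m\). In this \emph{rotated basis}, the matrix in Eq.~\eqref{eq:block} becomes
\begin{align}\label{eq:rotated}
\begin{pmatrix}\delta_1&\sqrt m\,\alpha\\ \sqrt m\,\alpha&\delta_2+(m-1)\beta\end{pmatrix}\oplus(\delta_2-\beta)\I_{m-1}.
\end{align}

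The source is \(\mathbf X\sim\mathcal N(0,\K)\), with the two-type correlation (2-TC) covariance \(\K=\mathsf M(1,\rho_1,1,\rho_2)\). As in~\cite{chen}, we assume \(\rho_1,\rho_2\ge0\) and \(\K\succ0\). Put
\begin{align}
\sigma=1-\rho_2,\qquad c=\frac{1+(m-1)\rho_2}{m}=\rho_2+\frac{\sigma}{m},\qquad
\nu=m(c-\rho_1^2),\qquad \eta=\frac{\rho_1}{c}.
\end{align}
Here \(c\) is the variance of the mean of \(X_2,\dots,X_N\), and \(\nu\) and \(\eta\) agree with the notation of~\cite{chen}. By Eq.~\eqref{eq:rotated}, \(\det\K=\nu\sigma^{m-1}\), and \(\K\succ0\) means \(\sigma>0\) and \(\nu>0\). In particular, \(\rho_2<c<1\) and \(\rho_1\eta=c\eta^2<1\).

\subsection{Definition of RDF}

The two-type distortion (2-TD) constraints allow mean squared error \(e_1\) on \(X_1\) and \(e_2\) on each of \(X_2,\dots,X_N\). The RDF \(R(e_1,e_2)\) is the infimum of the rates of block codes for i.i.d.\ copies of \(\mathbf X\) that meet these \(N\) constraints asymptotically. It is infinite if \(e_1e_2=0\), so we take \(e_1,e_2\in(0,1]\). We use the abbreviations
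\begin{align}
x=\sqrt{1-e_1},\qquad y=\sqrt{1-e_2},\qquad r=\rho_1x,\qquad b_0=\sqrt{c-e_2/m}.
\end{align}
A symmetric matrix \(\D\) is \emph{feasible} if \(0\prec\D\preceq\K\), \(\D_{11}\le e_1\), and \(\D_{ii}\le e_2\) for \(i\ge2\). It is \emph{optimal} if it has the largest determinant among feasible matrices.

\section{Prior Results}\label{sec:prior}

Our starting point is the same as that of~\cite{chen}.

\begin{lemma}[Xiao and Luo~\cite{xiao}]\label{lem:maxdet}
\(R(e_1,e_2)\) is the minimum of \(\frac12\log(\det\K/\det\D)\) over all feasible \(\D\).
\end{lemma}

This is the rate-distortion theorem combined with the Gaussian maximum-entropy bound. The minimum is attained: allowing singular \(\D\succeq0\) makes the feasible set compact, and \(\varepsilon\I\) is feasible for small \(\varepsilon>0\).

We also use Fischer's inequality~\cite[Section~7.8]{horn}. For a positive definite block matrix,
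\begin{align}\label{eq:fischer}
\det\begin{pmatrix}\mathsf A&\mathsf B\\ \mathsf B\tp&\mathsf Z\end{pmatrix}
=\det\mathsf A\,\det(\mathsf Z-\mathsf B\tp\mathsf A^{-1}\mathsf B)\le\det\mathsf A\,\det\mathsf Z,
\end{align}
with equality if and only if \(\mathsf B=0\).

\section{Source Compression with 2-TC Covariance and 2-TD Constraints}\label{sec:main}

We first reduce the problem to two scalars. We then state the optimizer and the seven-region theorem, and close with some direct consequences.

\subsection{Reduction to Two Scalars}

For \(a,b\ge0\), define
\begin{align}
\Psi(a,b)=(1-a^2)(c-b^2)-\big([\rho_1-ab]^+\big)^2,\qquad
z(b)=\min\Big\{\sigma,\ \frac{m(e_2-c+b^2)}{m-1}\Big\}.
\end{align}
Since \(m(1-c)=(m-1)\sigma\), we have \(z(b)=\sigma\) exactly when \(b\ge y\). Call \((a,b)\) \emph{admissible} if \(x\le a<1\), \(0\le b<\sqrt c\), \(\Psi(a,b)>0\) and \(z(b)>0\). Let \(\D(a,b)\) be the matrix in Eq.~\eqref{eq:block} determined by
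\begin{equation}\label{eq:Dab}
\begin{aligned}
\delta_1&=1-a^2, &\qquad \alpha&=[\rho_1-ab]^+,\\
\delta_2&=\min\{e_2,1-b^2\}, &\qquad \delta_2+(m-1)\beta&=m(c-b^2).
\end{aligned}
\end{equation}
The second line gives \(\delta_2-\beta=z(b)\).

\begin{lemma}\label{lem:reduce}
For admissible \((a,b)\), the matrix \(\D(a,b)\) is feasible and has determinant \(m\Psi(a,b)z(b)^{m-1}\). Every optimal matrix equals \(\D(a,b)\) for some admissible pair.
\end{lemma}
\begin{IEEEproof}
The proof is in Appendix~\ref{app:reduce}.
\end{IEEEproof}

The scalars \(a\) and \(b\) are the standard deviations of the reconstructions of \(X_1\) and of the peripheral mean. The number \(z(b)\) is the distortion in each of the other \(m-1\) directions.

\subsection{Main Results}

Suppose first that \(r>0\), and define
\begin{align}\label{eq:T}
\tau=\min\Big\{\frac{\rho_1}{x},\frac{x}{\eta}\Big\},\qquad
T(b)=\frac{[\rho_1-xb]^+\,[cx-\rho_1b]^+}{b-r}\quad(b>r).
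\end{align}
The numbers \(\rho_1/x\) and \(x/\eta\) both exceed \(r\), and their product is \(c\). Hence \(r<\tau\le\sqrt c\). The function \(T\) decreases continuously from \(+\infty\) to \(0\) on \((r,\tau]\) and vanishes afterwards. Therefore
\begin{align}\label{eq:H}
H(b)=m(b^2-b_0^2)-(m-1)T(b)
\end{align}
is strictly increasing and has a unique zero \(b_w>r\). If \(r=0\), we set \(\tau=0\) and \(T\equiv0\), so that \(b_w=b_0\).

\begin{theorem}[One formula for the optimizer]\label{thm:one}
For all \(e_1,e_2\in(0,1]\), the unique optimal matrix is \(\D(a_\star,b_\star)\), where
\begin{align}\label{eq:main}
b_\star=\max\big\{r,\ \min\{y,b_w\}\big\},\qquad a_\star=\max\{x,\eta b_\star\}.
\end{align}
Consequently,
\begin{align}\label{eq:rate}
R(e_1,e_2)=\frac12\log\frac{\nu}{m\Psi(a_\star,b_\star)}+\frac{m-1}{2}\log\frac{\sigma}{z(b_\star)}.
\end{align}
\end{theorem}
\begin{IEEEproof}[Proof Sketch]
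The derivative of the determinant in \(a\) has the sign of \(\eta b-a\). Once \(a\) is eliminated, the derivative in \(b\) has the sign of \(b_\star-b\). Appendix~\ref{app:one} gives the details.
\end{IEEEproof}

Say that a number \(b\in[0,\sqrt c)\) has
\begin{align}\label{eq:types}
\text{type A if } xb\ge\rho_1,\qquad
\text{type B if } xb\le\rho_1 \text{ and } \eta b\le x,\qquad
\text{type C if } \eta b\ge x.
\end{align}
The value of \(b_\star\) is \(b_w\), \(y\) or \(r\). The first two can have any of the three types, while \(r\) has type B. This accounts for the \(2\cdot3+1=7\) regions.

For types A and C, the equation \(H(b)=0\) simply says \(b=b_0\). For type B it is a cubic. To match~\cite{chen}, we write this cubic in the variable \(\alpha=\rho_1-xb\). Let
\begin{align}
f(\alpha)&=m^2\alpha^3-mt\alpha^2+p\alpha+mq,\label{eq:f}\\
t&=[(2m-1)e_1+m+1]\rho_1,\notag\\
p&=m[(3m-1)e_1+1]\rho_1^2+m(1-e_1)\big(e_2-c[(m-1)e_1+1]\big),\notag\\
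q&=[(mc-e_2)(1-e_1)-m\rho_1^2]\,e_1\rho_1.\notag
\end{align}
Using principal square and cube roots, put
\begin{gather}
\Delta=\frac{t^2-3p}{m^2},\qquad s=\frac{27q}{2m}+\frac{9tp}{2m^3}-\frac{t^3}{m^3},\qquad
w=\big(s+\sqrt{s^2-\Delta^3}\big)^{1/3},\notag\\
\alpha_\star=\frac{t}{3m}-\frac13\Big(w+\frac{\Delta}{w}\Big),\qquad
\beta_\star=\rho_2+\frac{1-e_2}{m-1}-\frac{m(\alpha_\star-\rho_1)^2}{(m-1)(1-e_1)}.\label{eq:cardano}
\end{gather}

\begin{lemma}\label{lem:cubic}
Let \(r>0\). Then \(\alpha_\star\) is the only root of \(f\) in \((-\infty,e_1\rho_1)\), and hence its smallest real root. Moreover, \(\hat b=(\rho_1-\alpha_\star)/x\) exceeds \(r\), and \(\hat b=b_w\) whenever one of these two numbers is at most \(\tau\).
\end{lemma}
\begin{IEEEproof}
The proof is in Appendix~\ref{app:cubic}.
\end{IEEEproof}

We now describe the regions. Let
\begin{align}
\xi_1=[1-\rho_1^2/\rho_2]^+,\qquad \xi_2=1-\rho_1\eta,\qquad \xi_4=1-\rho_2\eta^2,
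\end{align}
with \(\xi_1=0\) if \(\rho_2=0\). For \(\rho_1>0\) we have \(\xi_1<\xi_2<\xi_4\), because \(\rho_2<c\) and \(\rho_1\eta<1\). Put \(\gamma=e_2+\rho_2-1\) and \(\omega=e_1\gamma-(\rho_1-xy)^2\). The boundary curves are
\begin{equation}\label{eq:curves}
\begin{aligned}
\cB_{0,5},\ \cB_{2,6}&:\ e_2=1-\rho_2, &\qquad \cB_{1,3}&:\ e_2=1-\rho_1^2x^2,\\
\cB_{1,5}&:\ e_2=1-\rho_1^2/x^2, & \cB_{1,2}&:\ e_2=1-x^2/\eta^2,\\
\cB_{0,4}&:\ e_2=m(c-\rho_1^2/x^2), & \cB_{4,6}&:\ e_2=m(c-x^2/\eta^2),
\end{aligned}
\end{equation}
and
\begin{align}\label{eq:B14}
\cB_{1,4}:\quad e_1+\frac{m\omega}{\sigma}+\frac{\rho_1x}{y}=1,\qquad e_2\le1-\rho_2.
\end{align}
Table~\ref{tab:regions} defines \(\cR_0,\dots,\cR_6\), strip by strip. These are the sets that~\cite{chen} writes as unions and intersections of the areas above and below the curves. The key points of~\cite{chen} are the endpoints \(P_1=(\xi_1,\min\{\sigma,\nu\})\), \(P_2=(\xi_2,0)\), \(P_3=(0,1-\rho_1^2)\) and \(P_4=(\xi_4,\sigma)\).

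\begin{table}[!t]
\centering
\caption{Regions and Boundaries in Order of Increasing \(e_2\). Each Region Contains Its Boundaries.}
\label{tab:regions}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|ccccccc}
\hline
\(0<e_1\le\xi_1\) & \(\cR_0\)&\(\cB_{0,5}\)&\(\cR_5\)&\(\cB_{1,5}\)&\(\cR_1\)&\(\cB_{1,3}\)&\(\cR_3\)\\
\(\xi_1\le e_1\le\xi_2\) & \(\cR_0\)&\(\cB_{0,4}\)&\(\cR_4\)&\(\cB_{1,4}\)&\(\cR_1\)&\(\cB_{1,3}\)&\(\cR_3\)\\
\(\xi_2\le e_1\le\xi_4\) & \(\cR_6\)&\(\cB_{4,6}\)&\(\cR_4\)&\(\cB_{1,4}\)&\(\cR_1\)&\(\cB_{1,3}\)&\(\cR_3\)\\
\(\xi_4\le e_1\le1\) & \(\cR_6\)&\(\cB_{2,6}\)&\(\cR_2\)&\(\cB_{1,2}\)&\(\cR_1\)&\(\cB_{1,3}\)&\(\cR_3\)\\
\hline
\end{tabular}
\end{table}

\begin{table}[!t]
\centering
\caption{The Seven Branches of Theorem~\ref{thm:one}}
\label{tab:rates}
\renewcommand{\arraystretch}{1.9}
\resizebox{\textwidth}{!}{%
\begin{tabular}{c|cc|cccc|c}
\hline
\(j\)&\(b_\star\)&Type&\(\delta_1\)&\(\alpha\)&\(\delta_2\)&\(\beta\)&\(2^{2R(e_1,e_2)}\)\\
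\hline
0&\(b_w\)&A&\(e_1\)&\(0\)&\(e_2\)&\(0\)&\(\dfrac{\nu\sigma^{m-1}}{e_1e_2^m}\)\\
4&\(b_w\)&B&\(e_1\)&\(\alpha_\star\)&\(e_2\)&\(\beta_\star\)&\(\dfrac{\nu}{e_1[e_2+(m-1)\beta_\star]-m\alpha_\star^2}\Big(\dfrac{\sigma}{e_2-\beta_\star}\Big)^{m-1}\)\\
6&\(b_w\)&C&\(1-\rho_1\eta+e_2\eta^2/m\)&\(e_2\eta/m\)&\(e_2\)&\(0\)&\(\dfrac{mc\,\sigma^{m-1}}{e_2^m}\)\\
\hline
5&\(y\)&A&\(e_1\)&\(0\)&\(e_2\)&\(\gamma\)&\(\dfrac{\nu}{e_1(\sigma+m\gamma)}\)\\
1&\(y\)&B&\(e_1\)&\(\rho_1-xy\)&\(e_2\)&\(\gamma\)&\(\dfrac{\nu}{m\omega+\sigma e_1}\)\\
2&\(y\)&C&\(1-\eta^2y^2\)&\(\rho_1-\eta y^2\)&\(e_2\)&\(\gamma\)&\(\dfrac{mc}{e_2+(m-1)\gamma}\)\\
\hline
3&\(r\)&B&\(e_1\)&\(e_1\rho_1\)&\(1-r^2\)&\(\rho_2-r^2\)&\(\dfrac1{e_1}\)\\
\hline
\end{tabular}}
\end{table}

\begin{theorem}[Seven regions; {\cite[Theorem~8]{chen}}]\label{thm:seven}
Let \(\rho_1>0\) and \((e_1,e_2)\neq(1,1)\). Each curve in Table~\ref{tab:regions} is the graph of a function of \(e_1\) over its strip, and the curves occur in the order shown. Thus \(\cR_0,\dots,\cR_6\) cover the distortion plane and overlap only on boundaries. For each \(j\), the matrix \(\mathsf M(\delta_1,\alpha,\delta_2,\beta)\) in row \(j\) of Table~\ref{tab:rates} is optimal if and only if \((e_1,e_2)\in\cR_j\). In that case the RDF is given by the last column. (Row~4 is defined only for \(e_1<1\).)
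\end{theorem}
\begin{IEEEproof}[Proof Sketch]
Each row is Eq.~\eqref{eq:Dab} evaluated on one branch of Eq.~\eqref{eq:main}. The branch changes only where \(y=r\), \(y=b_w\), \(y=\tau\) or \(b_w=\tau\), and these equations give the eight curves. Appendix~\ref{app:seven} gives the details.
\end{IEEEproof}

\begin{remark}
The statement in~\cite{chen} calls \(\alpha_\star\) the unique root of \(f\), whereas its proof selects the smallest real root. Lemma~\ref{lem:cubic} gives an interval on which the root is unique, and shows that principal branches in Eq.~\eqref{eq:cardano} produce it.
\end{remark}

\subsection{Analysis of Extreme Cases and Consequences}

Theorem~\ref{thm:one} also covers the two cases set aside in Theorem~\ref{thm:seven}. At \((e_1,e_2)=(1,1)\), it gives \(a_\star=b_\star=0\), so the optimal matrix is \(\K\) and the rate is zero. If \(\rho_1=0\), the curves involving \(1/\eta\) are undefined, but \(b_\star=\min\{y,b_0\}\) has type A. Since
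\begin{align}\label{eq:b0y}
m(b_0^2-y^2)=(m-1)(e_2-\sigma),
\end{align}
row~0 then applies for \(e_2\le\sigma\) and row~5 for \(e_2\ge\sigma\).

Two other facts from~\cite{chen} come for free. The block structure of the optimizer~\cite[Theorem~7]{chen} is part of Lemma~\ref{lem:reduce}. In the interior of \(\cR_4\) we have \(b_w<\tau\), so \(H(b_w)=0\) gives \(b_w>b_0\) and
\begin{align}
\beta_\star=-T(b_w)<0,\qquad 0<\alpha_\star<\rho_1-xb_0.
\end{align}
These are the bounds on \(\alpha_\star\) and \(\beta_\star\) in~\cite[Proposition~3]{chen}.

\section{Conclusion}\label{sec:concl}

Under 2-TC covariance and 2-TD constraints, the optimal distortion matrix is governed by one scalar, the standard deviation of the reconstructed peripheral mean. Its optimal value is the zero of an increasing function, clipped at \(\sqrt{1-e_2}\) and \(\rho_1\sqrt{1-e_1}\). The seven regions of Chen \emph{et al.} are the branches of this rule.

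\appendices

\section{Proof of Lemma~\ref{lem:reduce}}\label{app:reduce}

Let \((a,b)\) be admissible. By Eq.~\eqref{eq:rotated}, \(\D(a,b)\) is positive definite with determinant \(m\Psi(a,b)z(b)^{m-1}\). It meets the diagonal constraints by Eq.~\eqref{eq:Dab}. In the rotated basis,
\begin{align}
\K-\D(a,b)=\begin{pmatrix}a^2&\sqrt m\min\{\rho_1,ab\}\\ \sqrt m\min\{\rho_1,ab\}&mb^2\end{pmatrix}\oplus\big(\sigma-z(b)\big)\I_{m-1}\succeq0.
\end{align}
So \(\D(a,b)\) is feasible.

Now let \(\D\) be any feasible matrix. Let \(\mathsf A\) and \(\mathsf Z\) be its diagonal blocks of sizes \(2\) and \(m-1\) in the rotated basis. The leading \(2\times2\) block of \(\K-\D\) is positive semidefinite, so we can write
\begin{align}
\mathsf A=\begin{pmatrix}1-a^2&\sqrt m\,\alpha\\ \sqrt m\,\alpha&m(c-b^2)\end{pmatrix},\qquad a,b\ge0,\quad |\rho_1-\alpha|\le ab.
\end{align}
Hence \(\det\mathsf A\le m\Psi(a,b)\), with equality only if \(\alpha=[\rho_1-ab]^+\). Next, \(\mathsf Z\preceq\sigma\I\), and invariance of the trace gives
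\[
m(c-b^2)+\tr\mathsf Z=\sum_{i\ge2}\D_{ii}\le me_2 .
\]
Thus \(\tr\mathsf Z\le(m-1)z(b)\). The arithmetic-geometric mean inequality gives \(\det\mathsf Z\le z(b)^{m-1}\), with equality only if \(\mathsf Z=z(b)\I\). The pair \((a,b)\) is admissible, because \(\mathsf A\succ0\), \(\mathsf Z\succ0\) and \(1-a^2\le e_1\). By Eq.~\eqref{eq:fischer},
\begin{align}
\det\D\le\det\mathsf A\,\det\mathsf Z\le m\Psi(a,b)z(b)^{m-1}=\det\D(a,b).
\end{align}
If \(\D\) is optimal, equality holds throughout, which forces \(\D=\D(a,b)\).\hfill\(\blacksquare\)

\section{Proof of Theorem~\ref{thm:one}}\label{app:one}

An optimal matrix exists. By Lemma~\ref{lem:reduce}, it suffices to show that an admissible pair maximizing \(\Psi(a,b)z(b)^{m-1}\) must be \((a_\star,b_\star)\).

\emph{1) The variable \(a\):} Fix \(b\in[0,\sqrt c)\), and note that \(\eta b<1\). For \(a>0\),
\begin{align}
\frac12\frac{\partial\Psi}{\partial a}=-a(c-b^2)+b[\rho_1-ab]^+=\max\big\{-a(c-b^2),\ c(\eta b-a)\big\}
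\end{align}
has the sign of \(\eta b-a\). So the unique best choice in \([x,1)\) is \(a=\max\{x,\eta b\}\). Write \(\psi(b)\) for the resulting value of \(\Psi\). For type A we have \(\eta b\le xb^2/c\le x\). The three types in Eq.~\eqref{eq:types} therefore give
\begin{equation}\label{eq:psi}
\begin{aligned}
\text{A:}\quad&a=x,&\quad&\alpha=0,&\quad&\psi(b)=e_1(c-b^2),\\
\text{B:}\quad&a=x,&&\alpha=\rho_1-xb,&&\psi(b)=\Phi(b),\\
\text{C:}\quad&a=\eta b,&&\alpha=\eta(c-b^2),&&\psi(b)=\frac{\nu}{mc}(c-b^2),
\end{aligned}
\end{equation}
where
\begin{align}\label{eq:Phi}
\Phi(b)=e_1(c-b^2)-(\rho_1-xb)^2=\frac{e_1\nu}{m}-(b-r)^2.
\end{align}

\emph{2) The variable \(b\):} The key identity is
\begin{align}\label{eq:identity}
b\,\Phi(b)=(c-b^2)(b-r)+(\rho_1-xb)(cx-\rho_1b).
\end{align}
Indeed, both sides equal \(b(e_1c-\rho_1^2+2rb-b^2)\).

We must maximize the continuous function \(F=\psi z^{m-1}\) on the set
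\[
J=\{b\in[0,\sqrt c):\psi(b)>0,\ z(b)>0\},
\]
which is open in \([0,\infty)\). Let \(b\in J\setminus\{r,y,\tau\}\). If \(b>r\), then
\begin{align}
\frac{\psi'(b)}{\psi(b)}=-\frac{2b}{c-b^2+T(b)}<0.
\end{align}
For \(b>\tau\), this holds because \(\psi\) is a multiple of \(c-b^2\) and \(T=0\). For \(r<b<\tau\), it follows from \(\Phi'(b)=-2(b-r)\) and Eq.~\eqref{eq:identity}. There are three ranges to consider.
\begin{itemize}
\item If \(b<r\), then \(\psi'=\Phi'>0\) and \(z'\ge0\), so \(F'(b)>0\).
\item If \(b>\max\{r,y\}\), then \(\psi'<0\) and \(z'=0\), so \(F'(b)<0\).
\item If \(r<b<y\), then
\begin{align}
\frac{F'(b)}{2bF(b)}=\frac{m-1}{e_2-c+b^2}-\frac1{c-b^2+T(b)}
=\frac{-H(b)}{(e_2-c+b^2)\big(c-b^2+T(b)\big)},
\end{align}
which has the sign of \(b_w-b\).
\end{itemize}
In each range, \(F'(b)\) has the sign of \(b_\star-b\). So from any point of \(J\) other than \(b_\star\), a small step towards \(b_\star\) increases \(F\). The maximizer is therefore \(b_\star\). Eq.~\eqref{eq:rate} follows from Lemma~\ref{lem:maxdet} and \(\det\K=\nu\sigma^{m-1}\).\hfill\(\blacksquare\)

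\section{Proof of Lemma~\ref{lem:cubic}}\label{app:cubic}

By Eq.~\eqref{eq:Phi}, the function
\begin{align}\label{eq:ell}
\ell(b)=\frac{b\,\Phi(b)}{b-r}=\frac{e_1\nu}{m}\cdot\frac{b}{b-r}-b(b-r)
\end{align}
decreases strictly from \(+\infty\) to \(-\infty\) on \((r,\infty)\). Consider the cubic
\[
g(b)=m(b^2-b_0^2)(b-r)-(m-1)(\rho_1-xb)(cx-\rho_1b).
\]
By Eq.~\eqref{eq:identity}, \(g(b)/(b-r)=b^2+e_2-c-(m-1)\ell(b)\). So \(g\) has exactly one root in \((r,\infty)\). On \((r,\tau]\) we have \(g(b)=(b-r)H(b)\). Hence this root equals \(b_w\) whenever one of the two is at most \(\tau\).

The substitution \(b=(\rho_1-\alpha)/x\) turns \(b>r\) into \(\alpha<e_1\rho_1\), and gives
\begin{align*}
-mx^3g(b)={}&m\big[m(\rho_1-\alpha)^2-(mc-e_2)x^2\big](\alpha-e_1\rho_1)\\
&+m(m-1)x^2\alpha\,(cx^2-\rho_1^2+\rho_1\alpha).
\end{align*}
Collecting powers of \(\alpha\), with \(x^2=1-e_1\), yields \(f(\alpha)\). Thus \(f\) has exactly one root below \(e_1\rho_1\).

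It remains to check the branches in Cardano's formula. The substitution \(\alpha=t/(3m)-v/3\) turns \(f(\alpha)=0\) into \(v^3-3\Delta v=2s\). Our root corresponds to the largest real solution \(v\). This \(v\) is positive, because \(t-3me_1\rho_1=(m+1)(1-e_1)\rho_1>0\).
\begin{itemize}
\item If \(s^2>\Delta^3\), there is one real solution, and it has the sign of \(s\). So \(s>0\), \(w>0\) and \(v=w+\Delta/w\).
\item If \(s^2\le\Delta^3\), then \(\Delta>0\), since otherwise \(s=\Delta=0\) and \(v=0\). Write \(s=\Delta^{3/2}\cos\theta\) with \(\theta\in[0,\pi]\). The solutions are \(2\sqrt\Delta\cos\big((\theta+2k\pi)/3\big)\) for \(k=0,1,2\), and the largest is \(2\sqrt\Delta\cos(\theta/3)=w+\Delta/w\).
\end{itemize}
In both cases the root is \(\alpha_\star\).\hfill\(\blacksquare\)

\section{Proof of Theorem~\ref{thm:seven}}\label{app:seven}

Under the hypotheses of the theorem, \(r<b_w\). Indeed, if \(r=0\), then \(e_1=1\), so \(e_2<1\) and \(b_w=b_0>0\). Hence \(b_\star\) equals \(r\), \(y\) or \(b_w\) exactly when \(y\le r\), \(r\le y\le b_w\) or \(y\ge b_w\), respectively. Let \(\cS_j\) be the set of pairs \((e_1,e_2)\) at which \(b_\star\) has the value and type listed in row \(j\) of Table~\ref{tab:rates}.

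\emph{1) Row \(j\) is optimal exactly on \(\cS_j\):} On \(\cS_j\), the type gives \((\delta_1,\alpha)\) through Eq.~\eqref{eq:psi}. The value gives \((\delta_2,\beta)\) through Eq.~\eqref{eq:Dab}, namely
\[
(1-r^2,\ \rho_2-r^2),\qquad (e_2,\ \gamma),\qquad \Big(e_2,\ \frac{m(b_0^2-b_w^2)}{m-1}\Big)
\]
for \(b_\star=r\), \(y\) and \(b_w\), respectively. If \(b_w\) has type A or C, then \(T(b_w)=0\) and \(b_w=b_0\). If it has type B, then \(b_w=\hat b\) by Lemma~\ref{lem:cubic}. This yields the listed matrices. The last column follows from Eqs.~\eqref{eq:rate} and~\eqref{eq:psi}, using \(z=\delta_2-\beta\) and
\begin{equation}\label{eq:values}
\begin{aligned}
m(c-b_0^2)&=e_2,&\qquad m(c-y^2)&=\sigma+m\gamma=e_2+(m-1)\gamma,\\
m\Phi(r)&=e_1\nu,& m\Phi(y)&=m\omega+\sigma e_1.
\end{aligned}
\end{equation}

Conversely, suppose that row \(j\) is optimal. By uniqueness, it equals \(\D(a_\star,b_\star)\). Comparing \(\delta_2+(m-1)\beta\) shows that \(b_\star\) is \(b_0\) in rows 0 and 6, \(\hat b\) in row 4, \(y\) in rows 1, 2 and 5, and \(r\) in row 3. Comparing \(\delta_1\) and \(\alpha\) with \(1-\max\{x,\eta b_\star\}^2\) and \([\rho_1-a_\star b_\star]^+\) shows that \(b_\star\) has the listed type. In rows 0 and 6, the type gives \(H(b_0)=0\), so \(b_\star=b_w\). In row 4, Lemma~\ref{lem:cubic} gives \(b_\star=b_w\). Hence \((e_1,e_2)\in\cS_j\).

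\emph{2) \(\cS_j=\cR_j\):} If \(e_1=1\), then \(b_\star=\min\{y,b_0\}>0\) has type C only, and Eq.~\eqref{eq:b0y} gives the last line of Table~\ref{tab:regions}.

Now fix \(e_1<1\), so that \(r>0\). The minimum defining \(\tau\) is \(\rho_1/x\) for \(e_1\le\xi_2\) and \(x/\eta\) for \(e_1\ge\xi_2\). The other number is at least \(\sqrt c>b_\star\). Thus type B means \(b_\star\le\tau\). Type A means \(b_\star\ge\tau\) and \(e_1\le\xi_2\), and type C means \(b_\star\ge\tau\) and \(e_1\ge\xi_2\).

The function \(b^2-T(b)\) is strictly increasing and does not involve \(e_2\). Let \(y_w\) be the point where it equals \(\rho_2\), so that \(r<y_w\le\max\{\tau,\sqrt{\rho_2}\}<1\). Define the heights
\[
h_r=1-r^2,\qquad h_\tau=1-\tau^2,\qquad h_w=1-y_w^2,\qquad h_0=m(c-\tau^2).
\]
Eq.~\eqref{eq:H} gives \(H(y)=(m-1)\big(y^2-T(y)-\rho_2\big)\) for \(y>r\), and \(H(\tau)=e_2-h_0\). Since \(H\) is increasing,
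\begin{align}\label{eq:signs}
\sgn(y-b_w)=\sgn(h_w-e_2),\qquad \sgn(b_w-\tau)=\sgn(h_0-e_2).
\end{align}
(For \(y\le r\), both sides of the first equation are negative.) Therefore
\begin{equation}\label{eq:slices}
\begin{aligned}
b_\star=b_w\ge\tau&\iff e_2\le\min\{h_w,h_0\}&\qquad&(\cS_0\text{ or }\cS_6),\\
b_\star=b_w\le\tau&\iff h_0\le e_2\le h_w&&(\cS_4),\\
b_\star=y\ge\tau&\iff h_w\le e_2\le h_\tau&&(\cS_5\text{ or }\cS_2),\\
b_\star=y\le\tau&\iff \max\{h_w,h_\tau\}\le e_2\le h_r&&(\cS_1),\\
b_\star=r&\iff e_2\ge h_r&&(\cS_3).
\end{aligned}
\end{equation}

It remains to order the heights. Clearly \(h_w,h_\tau<h_r\). At \(e_2=h_w\), Eq.~\eqref{eq:signs} gives \(b_w=y=y_w\). Hence \(h_0-h_w\) and \(h_\tau-h_w\) both have the sign of \(y_w-\tau\). As \(T(\tau)=0\), this is the sign of \(\rho_2-\tau^2\).
\begin{itemize}
\item If \(e_1<\xi_1\) or \(e_1>\xi_4\), then \(\tau^2<\rho_2\) and \(y_w=\sqrt{\rho_2}\). The second line of Eq.~\eqref{eq:slices} is empty, and the others are separated by \(h_w=1-\rho_2<h_\tau<h_r\). These are the first and last lines of Table~\ref{tab:regions}.
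\item If \(\xi_1<e_1<\xi_4\), then \(\tau^2>\rho_2\). The third line of Eq.~\eqref{eq:slices} is empty, and the others are separated by \(h_0<h_w<h_r\). These are the two middle lines of Table~\ref{tab:regions}, provided that \(\cB_{1,4}\) is the graph of \(h_w\).
\item If \(e_1\in\{\xi_1,\xi_4\}\), then \(h_0=h_w=h_\tau=1-\rho_2\), and both descriptions apply.
\end{itemize}

\emph{3) \(\cB_{1,4}\) is the graph of \(h_w\):} Let \(\xi_1\le e_1\le\xi_4\) and \(e_1<1\), so that \(\sqrt{\rho_2}\le y_w\le\tau\). By Eq.~\eqref{eq:values} and \(\sigma/m=c-\rho_2\), Eq.~\eqref{eq:B14} says that \(y^2\ge\rho_2\) and \(y\Phi(y)=(c-\rho_2)(y-r)\). By Eq.~\eqref{eq:identity}, the latter equation is
\begin{align}
(y^2-\rho_2)(y-r)=(\rho_1-xy)(cx-\rho_1y).
\end{align}
The number \(y_w\) solves it, by definition. There is no other solution with \(y>r\), because there the equation reads \(\ell(y)=c-\rho_2\), and \(\ell\) in Eq.~\eqref{eq:ell} is strictly decreasing. There is none with \(\sqrt{\rho_2}\le y\le r\), because then the left side is at most zero and the right side is positive.\hfill\(\blacksquare\)

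\end{document}
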